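\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf{Remark}}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Gcal}{{\mathcal{G}}}
\newcommand{\Dcal}{{\mathcal{D}}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Nuc}{{\rm Nuc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Moufang Hopf quasigroups are involutory modulo their nucleus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem for all Moufang Hopf quasigroups $H$ with bijective antipode, over any field and in any dimension. There is a canonical normal Hopf algebra $N\subseteq H$, the Hopf nucleus, and $S^2=\id$ on the quotient $H/HN^+$. The dual statement holds for Moufang Hopf coquasigroups. It follows that a simple $H$ is associative or involutory, that Drinfeld--Jimbo generators always associate with the whole of $H$, and that there is no Moufang analogue of $\C_q[S^3]$ with $S^2\ne\id$ for the $7$-sphere, however its relations and structure constants are deformed. In characteristic $0$ we show that the quotient of a finite-dimensional $H$ is cosemisimple, and we classify the finite-dimensional pointed $H$ in terms of pointed Hopf algebras and finite Moufang loops. We also prove that a Mal'tsev algebra with zero nucleus has only cocommutative Moufang deformations. Finally, an example of dimension $3^{28}$ shows that $H/HN^+$ need not be cocommutative.
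\end{abstract}
\maketitle

\section{Introduction}

For a group algebra or an enveloping algebra the antipode is an involution, and for the quantum groups of Drinfeld and Jimbo it is not: the parameter $q$ is visible in $S^2$. Klim and Majid \cite{KM} introduced Moufang Hopf quasigroups and coquasigroups as a setting in which Moufang loops such as $S^7$ could be quantised in the same way. They expected genuinely quantum examples to exist, and they ended by proposing a $q$-deformation of $k[S^7]$ modelled on $\C_q[S^3]$. The corresponding question for enveloping algebras of Mal'tsev algebras is discussed in \cite{MPS}. Our aim is to determine how such a deformation can coexist with nonassociativity. The main result, Theorem~\ref{main}, is that every Moufang Hopf quasigroup $H$ is an extension
\[ N\hookrightarrow H\twoheadrightarrow \bar H, \]
where $N$ is an ordinary Hopf algebra whose elements associate with all of $H$, and $S^2=\id$ on $\bar H$. In this sense the $q$-deformed part of a quantum Moufang loop is always a quantum group. The field $k$ is arbitrary unless we say otherwise. Antipodes are assumed bijective, which is automatic in finite dimension \cite{Kl}.

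The closest earlier results are about formal deformations of the enveloping algebra of the traceless octonions in characteristic $0$. Madariaga and P\'erez-Izquierdo \cite{MP} showed that its coassociative Moufang deformations are cocommutative. P\'erez-Izquierdo and Shestakov \cite{PS2} reached the same conclusion with co-Moufang identities in place of coassociativity. The theory of Hopf algebras with triality \cite{BMP} describes cocommutative Moufang Hopf quasigroups. We know of no earlier structure theorem without cocommutativity. As for examples, Gonz\'alez Rodr\'iguez and Ramos P\'erez \cite{GR} recently twisted the Hopf coquasigroup $k[S^7]\rtimes\Z_2^3$ of \cite{KM}, and they comment on how few others have been found.

The paper is arranged as follows. Section~2 collects the forms of the Moufang identity that we need. Section~3 constructs $N$ and proves the main theorem. The key step, Proposition~\ref{curl}, is that the elements $h_2Sh_1$, which measure the failure of $S^2=\id$, lie in $N$. The method is the classical observation that an autotopism with a trivial component comes from the nucleus \cite{Br}. We apply it to a composite of autotopisms which is trivial for loops, but which for $H$ is trivial in one component only.

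Section~4 gives the consequences for simple, Drinfeld--Jimbo type and finite-dimensional $H$, including the classification in the pointed case (Theorem~\ref{pointed}). Section~5 dualises the theory and applies it to the $7$-sphere. Section~6 treats formal deformations, where $S^2$ may carry no information, and extends the theorem of \cite{MP} from one Mal'tsev algebra to all those with zero nucleus.

Section~7 shows that `involutory' cannot be replaced by `cocommutative' in the main theorem. Our example cannot be obtained from Hopf algebras and cocommutative Hopf quasigroups by tensor products, subobjects and quotients, and to our knowledge it is the first Moufang example with this property. We also explain there why $k[S^7]\rtimes\Z_2^3$ is not Moufang, contrary to \cite{KM}. We have not been able to describe all the involutory quotients $\bar H$, and Section~8 states what remains open.

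\section{Preliminaries on the Moufang identities}

We write $\Delta h=h_1\tens h_2$, $(x,y,z)=(xy)z-x(yz)$ and $H^+=\ker\eps$. The symbols $S$ and $S^{-1}$ apply only to the letter or bracket that follows them. A \emph{Hopf quasigroup} \cite{KM} is a unital, not necessarily associative algebra $H$ which is a coassociative coalgebra with $\Delta,\eps$ algebra maps, and which has a linear map $S$ with
\begin{equation}\label{ip}
Sh_1(h_2y)=h_1(Sh_2\,y)=(yh_1)Sh_2=(ySh_1)h_2=\eps(h)y.
\end{equation}
The map $S$ reverses products and coproducts \cite[Proposition~4.2]{KM}. Replacing $h$ by $S^{-1}h$ therefore gives
\begin{equation}\label{ipop}
S^{-1}h_2(h_1y)=h_2(S^{-1}h_1\,y)=(yh_2)S^{-1}h_1=(yS^{-1}h_2)h_1=\eps(h)y.
\end{equation}
From now on $H$ is \emph{Moufang}, which means that
\begin{equation}\label{left}
h_1(y(h_2z))=((h_1y)h_2)z.
\end{equation}
By \cite[Lemma~4.4]{KM} this implies
\begin{equation}\label{mid}
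(h_1y)(zh_2)=(h_1(yz))h_2,
\end{equation}
and $y=1$ gives the flexible law $h_1(zh_2)=(h_1z)h_2$. The left side of \eqref{mid} depends on $y,z$ only through $yz$. This is the Hopf version of an autotopism, and we first compute its inverse.

\begin{lemma}\label{inverse}
For all $h,y,z\in H$ we have $(Sh_2\,y)(zS^{-1}h_1)=(Sh_2(yz))S^{-1}h_1$.
\end{lemma}
\begin{proof}
Fix $y,z$ and call the left side $w(h)$. By flexibility, \eqref{mid}, \eqref{ipop} and \eqref{ip},
\[ h_1(w(h_3)h_2)=(h_1w(h_3))h_2=(h_1(Sh_4\,y))((zS^{-1}h_3)h_2)=\eps(h)yz. \]
Hence
\[ (Sh_2(yz))S^{-1}h_1=\big(Sh_2(h_3(w(h_5)h_4))\big)S^{-1}h_1=(w(h_3)h_2)S^{-1}h_1=w(h). \qedhere \]
\end{proof}

Next we linearise the product of an isotope by setting
\[ P(h;y,z)=(yh_1)(Sh_2\,z). \]
It equals $\eps(h)yz$ when $H$ is associative. In general it controls the associators of $h$ in all three positions.

\begin{lemma}\label{P}
For all $h,y,z\in H$,
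\begin{equation}\label{Pforms}
P(h;y,z)=h_2((S^{-1}h_1\,y)z)=(y(zh_1))Sh_2,
\end{equation}
\begin{equation}\label{Passoc}
h(yz)=P(h_2;h_1y,z),\quad (yh)z=P(h_1;y,h_2z),\quad y(zh)=P(h_1;y,z)h_2.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{left},
\[ h_2\big((S^{-1}h_1\,y)(h_3(Sh_4\,z))\big)=\big((h_2(S^{-1}h_1\,y))h_3\big)(Sh_4\,z). \]
After cancelling, this is the first equality of \eqref{Pforms}. By \eqref{mid},
\[ y(zh)=(h_2(S^{-1}h_1\,y))(zh_3)=\big(h_2((S^{-1}h_1\,y)z)\big)h_3=P(h_1;y,z)h_2. \]
This is the last equality of \eqref{Passoc}, and with \eqref{ip} it gives the second equality of \eqref{Pforms}. The first two equalities of \eqref{Passoc} follow by cancellation from \eqref{Pforms} and from the definition of $P$ respectively.
\end{proof}

\section{The Hopf nucleus}

Let $N_l=\{n\mid (n,H,H)=0\}$ and $N_r=\{n\mid (H,H,n)=0\}$. These are associative subalgebras, and $S$ interchanges them. We call an element \emph{nuclear} if every associator containing it vanishes.

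\begin{lemma}\label{subco}
A subcoalgebra $C$ contained in $N_l$ or in $N_r$ consists of nuclear elements.
\end{lemma}
\begin{proof}
In either case one of the two expressions in \eqref{Pforms} collapses, so that $P(c;y,z)=\eps(c)yz$ for all $c\in C$. Now use \eqref{Passoc}.
\end{proof}

\begin{definition}
The \emph{Hopf nucleus} $N$ of $H$ is the sum of all subcoalgebras consisting of nuclear elements.
\end{definition}

The subcoalgebras $k1$, $NN$ and $S^{\pm1}N$ lie in $N_l$ or $N_r$, and hence in $N$. So $N$ is a Hopf algebra with bijective antipode. To show that an element belongs to it, a one-sided coideal is enough.

\begin{lemma}\label{coideal}
Let $D$ be a subspace of $H$. If $D\subseteq N_r$ and $\Delta D\subseteq D\tens H$, then $D\subseteq N$. The same holds if $D\subseteq N_l$ and $\Delta D\subseteq H\tens D$.
\end{lemma}
\begin{proof}
The two statements are interchanged by $S$, so we prove the first. Let $d\in D$. Since the factors $d_1$ can be taken in $N_r$,
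\[ 0=\Delta((y,z,d))=(y_1z_1)d_1\tens(y_2,z_2,d_2). \]
Replace $y\tens z$ by $y_2\tens z_2$ and multiply the first factor on the left by $S(y_1z_1)$. By \eqref{ip} we obtain $d_1\tens(y,z,d_2)=0$. Thus $N_r$ contains all $f(d_1)d_2$ with $d\in D$ and $f$ a linear functional. These elements span a subcoalgebra containing $D$, and Lemma~\ref{subco} applies.
\end{proof}

\begin{proposition}\label{curl}
For every $h\in H$ the element $\nu(h)=h_2Sh_1$ lies in $N$, and
\begin{equation}\label{SS}
Sh=(S^{-1}h_2)\,\nu(h_1).
\end{equation}
\end{proposition}
\begin{proof}
Fix $h$ and let $T(z)=(zh_2)Sh_1$. We use \eqref{mid} twice, first for $Sh_1$ and then for $h_2$, remembering that $S$ reverses the coproduct. This gives
\[ y\,T(z)=(Sh_2(h_3y))\big((zh_4)Sh_1\big)=\Big(Sh_2\big((h_3(yz))h_4\big)\Big)Sh_1. \]
So $y\,T(z)=\Phi(yz)$ for a linear map $\Phi$. Taking $y=1$ shows that $\Phi=T$. Taking $z=1$ then shows that $T(y)=y\nu(h)$. The identity now reads $y(z\nu(h))=(yz)\nu(h)$, so $\nu(h)\in N_r$. Moreover
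\[ \Delta\nu(h)=h_3Sh_2\tens h_4Sh_1=\nu(h_2)\tens h_3Sh_1, \]
so Lemma~\ref{coideal} applies to $D=\nu(H)$. Finally, the formula for $T$ gives
\[ (S^{-1}h_2)\nu(h_1)=((S^{-1}h_3)h_2)Sh_1=Sh. \qedhere \]
\end{proof}

\begin{proposition}\label{normal}
For $h\in H$ and $n\in N$ the element $\ad_h(n)=h_1(nSh_2)$ lies in $N$, and $hn=\ad_{h_1}(n)h_2$.
\end{proposition}
\begin{proof}
Let $T(y)=h_1(n(Sh_2\,y))$. Using \eqref{ipop}, then \eqref{mid}, and then that $n$ is nuclear,
\begin{align*}
T(y)z&=\big(h_1(n(Sh_4\,y))\big)\big((zS^{-1}h_3)h_2\big)\\
&=\Big(h_1\big(n\,((Sh_4\,y)(zS^{-1}h_3))\big)\Big)h_2.
\end{align*}
By Lemma~\ref{inverse} this is a linear function of $yz$. As in the previous proof we deduce that $T(y)=\ad_h(n)y$ and that $\ad_h(n)\in N_l$. Since
\[ \Delta\,\ad_h(n)=h_1(n_1Sh_3)\tens\ad_{h_2}(n_2), \]
Lemma~\ref{coideal} applies to the span of all the $\ad_h(n)$. The formula for $T$ also gives $\ad_{h_1}(n)h_2=h_1(n(Sh_2\,h_3))=hn$.
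\end{proof}

By a \emph{Hopf ideal} we mean an ideal which is also a coideal and is mapped onto itself by $S$.

\begin{theorem}\label{main}
Let $H$ be a Moufang Hopf quasigroup with Hopf nucleus $N$.
\begin{enumerate}
\item $HN^+=N^+H$ is a Hopf ideal, so that $\bar H=H/HN^+$ is a Moufang Hopf quasigroup.
\item If $\pi:H\to\bar H$ is the quotient map, then
\[ N=\{h\mid h_1\tens\pi(h_2)=h\tens1\}=\{h\mid \pi(h_1)\tens h_2=1\tens h\}. \]
\item $S^2=\id$ on $\bar H$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Proposition~\ref{normal} gives $HN^+\subseteq N^+H$, and applying $S$ gives the reverse inclusion. Because $N$ is nuclear, $HN^+$ is a left ideal and $N^+H$ is a right ideal. It is a coideal because $N^+$ is, and $S(HN^+)=N^+H$.

(2) Both sets contain $N$. For $n\in N$ we have
\[ P(hn;y,z)=((yh_1)n_1)\big(Sn_2(Sh_2\,z)\big)=\eps(n)P(h;y,z). \]
Hence $P(h;y,z)$ depends only on $\pi(h)$. Let $D$ be the first of the two sets, so that $\Delta D\subseteq H\tens D$. For $d\in D$, \eqref{Passoc} gives
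\[ d(yz)=P(d_2;d_1y,z)=P(1;dy,z)=(dy)z. \]
Thus $D\subseteq N_l$, and $D\subseteq N$ by Lemma~\ref{coideal}. The second set is $S(D)$.

(3) By Proposition~\ref{curl} we have $\pi(\nu(h))=\eps(h)1$. Applying $\pi$ to \eqref{SS} gives $S=S^{-1}$ on $\bar H$.
\end{proof}

\section{Simple, pointed and finite-dimensional Hopf quasigroups}

We say that $H$ is \emph{simple} if its only Hopf ideals are $0$ and $H^+$.

\begin{corollary}
A simple Moufang Hopf quasigroup is either a Hopf algebra or satisfies $S^2=\id$.
\end{corollary}
\begin{proof}
If $HN^+=H^+$ then $N=H$ by Theorem~\ref{main}(2). If $HN^+=0$ then $H=\bar H$.
\end{proof}

The next result covers presentations like that of a Drinfeld--Jimbo algebra. Nothing is assumed about the other relations.

\begin{corollary}\label{DJ}
Let $g\in H$ be grouplike and let $x\ne0$ satisfy
\[ \Delta x=x\tens1+g\tens x,\qquad gx=q\,xg,\qquad 1\ne q\in k. \]
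Then $x,g\in N$. If $H$ is generated by such elements together with grouplike and primitive elements, then $\bar H$ is cocommutative.
\end{corollary}
\begin{proof}
We have $Sx=-g^{-1}x$. Multiplying $gx=q\,xg$ by $g^{-1}$ on both sides and using flexibility gives $xg^{-1}=q\,g^{-1}x$. Hence $\nu(x)=Sx+xg^{-1}=(1-q)Sx$. So $x\in N$ by Proposition~\ref{curl}, and $g\in N$ because $N$ is a subcoalgebra. For the last statement, $\bar H$ is generated by grouplike and primitive elements.
\end{proof}

\begin{theorem}\label{coss}
If $k$ has characteristic $0$ and $H$ is finite-dimensional, then $\bar H$ is cosemisimple. In particular a simple such $H$ is a Hopf algebra or is cosemisimple.
\end{theorem}
\begin{proof}
Put $L=\bar H$, so that $S^2=\id$ on $L$. That involutory Hopf algebras are cosemisimple in characteristic $0$ is due to Larson \cite{La}. We give a version of the argument that does not use associativity.

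The product of $L$ is a coalgebra map, so right comodules can be tensored. For a comodule $V$, the map $v\tens h\mapsto v_0\tens v_1h$ is a comodule map from $V\tens L$ to a direct sum of copies of $L$. By \eqref{ip} it has inverse $v\tens h\mapsto v_0\tens (Sv_1)h$. Thus $V\tens L$ is always injective.

Choose a basis of $L$, write $\Delta e_j=\sum_ie_i\tens c_{ij}$, and give $L^*$ the coaction $e^j\mapsto\sum_ie^i\tens Sc_{ji}$ on the dual basis. Evaluation $L^*\tens L\to k$ is a comodule map because $(Sh_1)h_2=\eps(h)1$. The map $k\to L^*\tens L$ sending $1$ to $\sum_je^j\tens e_j$ is a comodule map because $(Sh_2)h_1=\eps(h)1$, which follows from \eqref{ipop} as $S=S^{-1}$. The composite is $\dim L\ne0$. Hence $k$ is injective, and so it is a direct summand of $L$. Then every $V=V\tens k$ is a direct summand of $V\tens L$ and is injective.
\end{proof}

This is enough to classify the pointed case. Consider the following data:
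\begin{enumerate}
\item a finite Moufang loop $\Gcal$, and a normal subgroup $G$ contained in its nucleus;
\item a finite-dimensional pointed Hopf algebra $K$ whose group of grouplikes is $G$;
\item a homomorphism $\rho$ from $\Gcal$ to the group of Hopf algebra automorphisms of $K$, with $\rho_g(n)=gng^{-1}$ and $\rho_n(a)=nan^{-1}$ for $g\in\Gcal$, $n\in G$, $a\in K$.
\end{enumerate}
On $K\tens_{kG}k\Gcal$ take the tensor product coalgebra structure and the product
\begin{equation}\label{cross}
(a\tens g)(b\tens g')=a\rho_g(b)\tens gg'.
\end{equation}

\begin{theorem}\label{pointed}
In characteristic $0$, the finite-dimensional pointed Moufang Hopf quasigroups are, up to isomorphism, exactly the $K\tens_{kG}k\Gcal$. In particular, if the loop $\Gcal$ of grouplikes of such an $H$ has trivial nucleus, then $H=k\Gcal$.
\end{theorem}
\begin{proof}
Given the data, \eqref{cross} makes $K\tens k\Gcal$ a Hopf quasigroup \cite[Proposition~4.10]{KM}. In a product of several elements $a_i\tens g_i$ the bracketing affects only the factor in $\Gcal$, so it is Moufang. Let $I$ be the span of the elements $an\tens g-a\tens ng$ with $n\in G$. This is a coideal. It is a left ideal because $g'(ng)=\rho_{g'}(n)(g'g)$, and a right ideal because $n\rho_g(b)=\rho_{ng}(b)n$. Putting $m=g^{-1}n^{-1}g$ and $b=\rho_{g^{-1}}(Sa)$, we find
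\[ S(an\tens g-a\tens ng)=mb\tens g^{-1}-mbm^{-1}\tens mg^{-1}\in I. \]
So $I$ is a Hopf ideal. The quotient $K\tens_{kG}k\Gcal$ is a direct sum of copies of the coalgebra $K$, and hence is pointed.

Conversely, let $H$ be pointed with loop of grouplikes $\Gcal$. Then $\bar H$ is pointed with grouplikes $Q=\pi(\Gcal)$ \cite[Corollary~5.3.5]{Mo}, and so $\bar H=kQ$ by Theorem~\ref{coss}. It follows that $H$ is the direct sum of the spaces
\[ H_p=\{h\mid h_1\tens\pi(h_2)=h\tens p\},\qquad p\in Q. \]
By Theorem~\ref{main}(2) we have $H_1=N$, and the kernel of $\Gcal\to Q$ is $G=\Gcal\cap N$. Right multiplication by $g\in\Gcal$ is a bijection from $H_1$ to $H_{\pi(g)}$. Hence the product of $H$ gives a coalgebra isomorphism $N\tens_{kG}k\Gcal\to H$.

Let $\rho_g$ be the coalgebra map $\ad_g:N\to N$. By Proposition~\ref{normal} it is characterised by $ga=\rho_g(a)g$. Since $N$ is nuclear, this identity gives $\rho_g(ab)=\rho_g(a)\rho_g(b)$, $\rho_{gg'}=\rho_g\rho_{g'}$ and $(ag)(bg')=a\rho_g(b)(gg')$. So $H$ has the required form with $K=N$.

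If $\Gcal$ has trivial nucleus then $N$ is a connected Hopf algebra. Being finite-dimensional in characteristic $0$, it has no nonzero primitive elements, and so $N=k$.
\end{proof}

\section{Hopf coquasigroups and the quantum 7-sphere}

A \emph{Moufang Hopf coquasigroup} \cite[Definition~5.1]{KM} is an associative algebra $A$ with algebra maps $\Delta,\eps$ and a map $S$ obeying the duals of the counit axiom, \eqref{ip} and \eqref{left}. The coproduct need not be coassociative. The basic example is $k[S^7]$.

\begin{theorem}\label{dual}
Every Moufang Hopf coquasigroup $A$ has a canonical Hopf subcoquasigroup $B$ such that
\begin{enumerate}
\item $AB^+=B^+A$, and $\bar A=A/AB^+$ is a Hopf algebra;
\item $B$ is the algebra of coinvariants of $A\to\bar A$;
\item $S^2=\id$ on $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
The dual $H=A^*$ is a Moufang Hopf quasigroup in the category of linearly compact vector spaces, with $H\hat\tens H=(A\tens A)^*$. This category is dual to that of vector spaces, so its tensor product is exact and commutes with intersections of closed subspaces. Sections~2 and~3 therefore apply as written, provided that subspaces are closed, that sums and spans are replaced by their closures, and that functionals are elements of $A$. Let $B$ be the annihilator of $HN^+$. It is a Hopf subcoquasigroup with dual $\bar H$, which gives (3). Theorem~\ref{main}(2) says that $AB^+$ and $B^+A$ both equal the annihilator of $N$. So $\bar A$ has dual $N$, which gives (1). Statement (2) is the definition of $B$.
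\end{proof}

\begin{corollary}\label{sphere}
Let $A$ be a Moufang Hopf coquasigroup without zero divisors. Suppose that $A$ is generated by a finite-dimensional subspace $C$ with $\Delta C\subseteq C\tens C$ and $S(C)=C$. If the only nuclear elements of the algebra $C^*$ are the scalars, then $S^2=\id$ on $A$.
\end{corollary}
\begin{proof}
Restriction $A^*\to C^*$ is a surjective algebra map, so it sends $\nu(h)$ to a scalar $u(h)$. The functional $u$ is continuous, hence is an element of $A$, and $\eps(u)=1$. By \eqref{SS} we have $Sc=u\,S^{-1}c$ for all $c\in C$. Thus $uC=C$, and so $u$ is algebraic over $k$. Its minimal polynomial is irreducible, since $A$ has no zero divisors, and has $\eps(u)=1$ as a root. Therefore $u=1$, and the algebra automorphism $S^2$ fixes the generators.
\end{proof}

For $A=k[S^7]$ in characteristic not $2$, the space $C$ is spanned by the eight coordinates and $C^*$ is the octonion algebra, whose nucleus is $k$. Having nucleus $k$ is an open condition on the structure constants of a unital algebra. Corollary~\ref{sphere} therefore still applies when the coproduct of the coordinates is deformed, and it places no condition on the commutation relations. By contrast $S^2\ne\id$ on $\C_q[S^3]$ when $q^2\ne1$. So no Moufang quantum $7$-sphere can follow the pattern of $\C_q[S^3]$.

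\section{Deformations of Mal'tsev algebras}

In this section $k$ has characteristic $0$ and $M$ is a Mal'tsev algebra of any dimension. Thus $[\ ,\ ]$ is antisymmetric and
\begin{equation}\label{malcev}
J(x,y,[x,z])=[J(x,y,z),x],
\end{equation}
where $J(x,y,z)=[[x,y],z]+[[y,z],x]+[[z,x],y]$. We use two identities of Sagle \cite{Sa}:
\begin{align}
2[w,J(x,y,z)]&=J(w,x,[y,z])+J(w,y,[z,x])+J(w,z,[x,y]),\label{sagle1}\\
J([w,x],y,z)&=[w,J(x,y,z)]+[J(w,y,z),x]-2J([y,z],w,x).\label{sagle2}
\end{align}
Put $\Nuc_0=0$ and $\Nuc_{i+1}=\{n\in M\mid J(n,M,M)\subseteq\Nuc_i\}$. Then $\Nuc_1$ is the \emph{nucleus} of $M$.

The enveloping algebra $U=U(M)$ of \cite{PS} is a cocommutative Moufang Hopf quasigroup \cite[Propositions~4.8 and~4.9]{KM}. It is generated by its space of primitive elements, which is $M$. For $u\in M$ and $y,z\in U$ we have
\begin{equation}\label{alt}
(u,y,z)=-(y,u,z)=(y,z,u),
\end{equation}
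and this equals $\frac16J(u,y,z)$ when $y,z\in M$.

A \emph{Moufang deformation} of $U$ is a Moufang Hopf quasigroup structure on $U[[t]]$ over $k[[t]]$, with completed tensor products, which reduces to that of $U$ modulo $t$. Suppose that it is not cocommutative, and let $t^m$ be the highest power of $t$ dividing $\Delta-\Delta^{\rm op}$. Its \emph{cobracket} is the map $\delta:U\to U\tens U$ obtained by reducing $t^{-m}(\Delta-\Delta^{\rm op})$ modulo $t$. As for Hopf algebras \cite{Dr}, coassociativity gives $\delta(M)\subseteq\Lambda^2M$. Also $\delta(ab)=\delta(a)\Delta b+(\Delta a)\delta(b)$, so $\delta(M)\ne0$.

\begin{theorem}\label{deform}
The cobracket of a Moufang deformation of $U(M)$ satisfies
\[ \delta(M)\subseteq\Lambda^2\Big(\bigcup_i\Nuc_i\Big). \]
In particular, if $M$ has zero nucleus then every Moufang deformation of $U(M)$ is cocommutative.
\end{theorem}
\begin{proof}
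Each of \eqref{left} and \eqref{mid} has the form $F(h_1,h_2;y,z)=F'(h_1,h_2;y,z)$, where $F,F'$ are products in which each of the four arguments occurs once. Applying $\Delta$ shows that
\[ F(h_1,h_3;y_1,z_1)\tens F(h_2,h_4;y_2,z_2) \]
is unchanged when $F$ is replaced by $F'$. The same is true with $h_2$ and $h_3$ exchanged, by using the identity in each factor. Subtract these two equations, divide by $t^m$ and set $t=0$. For $h=x\in M$, writing $\delta(x)=u\tens v$ with summation understood, we find that
\[ F(1,u;y_1,z_1)\tens F(v,1;y_2,z_2)=F'(1,u;y_1,z_1)\tens F'(v,1;y_2,z_2) \]
for all $y,z\in U$. In the two cases this says
\begin{align*}
y_1(uz_1)\tens v(y_2z_2)&=(y_1u)z_1\tens(vy_2)z_2,\\
y_1(z_1u)\tens(vy_2)z_2&=(y_1z_1)u\tens v(y_2z_2).
\end{align*}
By \eqref{alt} these become
\begin{equation}\label{twoleg}
(y_1u)z_1\tens(v,y_2,z_2)=(u,y_1,z_1)\tens v(y_2z_2)=y_1(z_1u)\tens(v,y_2,z_2).
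\end{equation}

Now let $y,z\in M$ and put $D_{y,z}=J(\ \cdot\ ,y,z)$. The first equality of \eqref{twoleg}, and the equality of the outer terms with $z^2$ in place of $z$, give respectively
\begin{equation}\label{two}
(D_{y,z}\tens\id)\delta(x)=(\id\tens D_{y,z})\delta(x),\qquad (\ad_z\tens D_{y,z})\delta(x)=0,
\end{equation}
where $\ad_z=[z,\ ]$. Let $V$ be the smallest subspace with $\delta(x)\in V\tens V$. It is finite-dimensional, and the first equation shows that it is stable under every $D_{y,z}$.

We claim that these operators commute on $V$. Let $\Dcal$ be their span in ${\rm End}(M)$. By \eqref{sagle2} and \eqref{sagle1} we have $[\Dcal,\ad_w]\subseteq\Dcal$ for all $w\in M$. Since $D_{y,z}=\ad_{[y,z]}-[\ad_y,\ad_z]$, it follows that $\Dcal$ is a Lie algebra. For $D,D'\in\Dcal$, the first equation of \eqref{two} gives $(DD'\tens\id)\delta(x)=(\id\tens D'D)\delta(x)$. Hence
\[ ([D,D']\tens\id)\delta(x)=-(\id\tens[D,D'])\delta(x). \]
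But $[D,D']\in\Dcal$, so the same equation holds with a plus sign. Therefore $[D,D']=0$ on $V$.

Next we claim that $D_{y,z}^2=0$ on $V$. Let $n\in V$ and $n'=J(n,y,z)$. Together the two equations \eqref{two} give $(\ad_zD_{y,z}\tens\id)\delta(x)=0$. So $[z,n']=0$, and by antisymmetry $[y,n']=0$. The latter and \eqref{malcev} give $J(n,y,[y,z])=0$. Polarising $[z,J(n,y,z)]=0$ in $z$ now gives
\[ [[y,z],n']=-[z,J(n,y,[y,z])]=0. \]
All three terms of $J(n',y,z)$ therefore vanish, as claimed.

Commuting nilpotent operators on $V$ are simultaneously strictly triangular. So any product of $\dim V$ of the $D_{y,z}$ is zero on $V$, which says that $V\subseteq\Nuc_{\dim V}$. Finally, if $\Nuc_1=0$ then every $\Nuc_i=0$, which contradicts $\delta(M)\ne0$.
\end{proof}

When $M$ is the traceless octonions the last statement is the theorem of \cite{MP}. It now holds also, for example, for the tensor product of that algebra with any commutative associative unital algebra.

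\section{A quantum Moufang loop with noncocommutative quotient}

In Corollary~\ref{DJ} and Theorem~\ref{pointed} the quotient $\bar H$ is cocommutative. To see that this can fail we need Moufang examples of a new kind, and we first explain why cross products by automorphisms do not supply them here.

\begin{remark}
The Hopf coquasigroup $k[S^7]\rtimes\Z_2^3$ of \cite[Example~5.11]{KM} is not flexible, and so the last assertion of \cite[Proposition~5.10]{KM} does not hold as stated. Indeed, the flexible law for the elements $a\tens\sigma$ says that $(u,v,\sigma u)=0$ for all unit octonions $u,v$ over the algebraic closure of $k$. For $\sigma\ne1$, choose independent $a,b,c\in\Z_2^3$ such that the basis octonions satisfy $\sigma e_a=e_a$ and $\sigma e_b=-e_b$. If $u=\alpha e_a+\beta e_b$ with $\alpha^2+\beta^2=1$ and $\alpha\beta\ne0$, then $(u,e_c,\sigma u)=-2\alpha\beta(e_a,e_c,e_b)\ne0$.
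\end{remark}

Our construction adapts Bruck's commutative Moufang loops built from an exterior algebra \cite{Br}. We replace the underlying abelian group by functions on a nonabelian group. What makes this possible is a family of automorphisms sending each element to one that commutes with it, of the kind studied in \cite{DSW}.

Let $Q=\mathbb F_3^4$ with basis $e_1,\dots,e_4$, and let $R$ be the even part of its exterior algebra, a commutative ring of order $3^8$. Let $\Gamma=R^3$ with the group law
\[ (u,v,w)(u',v',w')=(u+u',v+v',w+w'+uv'-vu'). \]
For $\omega\in\Lambda^2Q$ the map
\[ \theta_\omega(u,v,w)=((1+\omega)u,(1+\omega)v,(1+\omega)^2w) \]
is an automorphism of $\Gamma$. Let $K$ be the Hopf algebra of $k$-valued functions on $\Gamma$, and write $a^\omega=a\circ\theta_\omega$. We give $H=kQ\tens K$ the tensor product coalgebra structure and set
\[ (p\tens a)(q\tens b)=(p+q)\tens a^{p\wedge q}\,b^{q\wedge p},\qquad S(p\tens a)=(-p)\tens Sa. \]

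\begin{theorem}\label{example}
Over any field, $H$ is a commutative Moufang Hopf quasigroup of dimension $3^{28}$, and $\bar H$ is not cocommutative. Moreover, $H$ cannot be obtained from Hopf algebras and cocommutative Hopf quasigroups by tensor products, subobjects and quotients.
\end{theorem}
\begin{proof}
The product is commutative and unital, and $\Delta,\eps$ are algebra maps because each $a\mapsto a^\omega$ is a Hopf algebra automorphism. Fix $p,q,r\in Q$ and put $\alpha=p\wedge q$, $\beta=p\wedge r$, $\gamma=q\wedge r$. Any two elements $\omega,\omega'$ of their span have product zero in $R$. Hence $(a^\omega)^{\omega'}=a^{\omega+\omega'}$. Also, for $g=(u,v,w)\in\Gamma$,
\[ \theta_\omega(g)\,\theta_{\omega'}(g)=\big((2+\omega+\omega')u,\ (2+\omega+\omega')v,\ (2+2\omega+2\omega')w\big). \]
It follows that
\begin{equation}\label{sum}
a_1^\omega\,a_2^{\omega'}\quad\text{depends only on } a \text{ and } \omega+\omega'.
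\end{equation}
Let $h=p\tens a$, $y=q\tens b$ and $z=r\tens c$. Since $2\beta=-\beta$,
\[ Sh_1(h_2z)=r\tens(Sa_1)^{-\beta}a_2^{2\beta}c=\eps(h)z,\qquad h_1(Sh_2\,z)=r\tens a_1^{\beta}(Sa_2)^{-2\beta}c=\eps(h)z. \]
The other two identities in \eqref{ip} follow by commutativity. Reducing exponents modulo $3$, we also find
\begin{align*}
h_1(y(h_2z))&=(2p+q+r)\tens a_1^{\alpha+\beta}\,a_2^{-\gamma}\;b^{\alpha-\beta+\gamma}\,c^{\beta-\gamma},\\
((h_1y)h_2)z&=(2p+q+r)\tens a_1^{\gamma-\beta}\,a_2^{\alpha-\beta+\gamma}\;b^{\alpha-\beta+\gamma}\,c^{\beta-\gamma}.
\end{align*}
In both lines the exponents of $a_1$ and $a_2$ add up to $\alpha+\beta-\gamma$. So $H$ is Moufang by \eqref{sum}.

Now consider the identity
\begin{equation}\label{test}
P(h_1;y,z)\tens P(h_2;y',z')=P(h_2;y,z)\tens P(h_1;y',z').
\end{equation}
It holds in Hopf algebras and in cocommutative Hopf quasigroups, and it passes to tensor products, subobjects and quotients. It also holds whenever $\bar H$ is cocommutative, because $P(h;y,z)$ depends only on $\pi(h)$, as we saw in proving Theorem~\ref{main}. So it suffices to show that \eqref{test} fails for $H$. With $\omega=q\wedge r$ we have
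\[ P(0\tens a;\,q\tens1,\,r\tens1)=(q+r)\tens a_1^\omega(Sa_2)^{-\omega}=(q+r)\tens(a\circ d_\omega), \]
where
\[ d_\omega(g)=\theta_\omega(g)\,\theta_{-\omega}(g)^{-1}=(2\omega u,2\omega v,4\omega w). \]
Take $\omega=e_1\wedge e_2$ and $\omega'=e_3\wedge e_4$. Then \eqref{test} would force $d_\omega(1,0,0)=(2\omega,0,0)$ to commute with $d_{\omega'}(0,1,0)=(0,2\omega',0)$. They do not commute, since $\omega\omega'\ne0$.
\end{proof}

The dual $H^*$ is a Moufang Hopf coquasigroup whose underlying algebra is the direct product of $81$ copies of $k\Gamma$. It is semisimple in characteristic not $3$, and its subalgebra $B$ from Theorem~\ref{dual} is noncommutative.

\section{Concluding remarks}

It is natural to ask whether a Moufang Hopf quasigroup with $N=k$ must be cocommutative. We have not proved this. Corollary~\ref{DJ} and Theorem~\ref{pointed} give a positive answer in the cases they cover, and Theorem~\ref{deform} is the analogue for formal deformations. In general, Theorem~\ref{main} reduces the question to the involutory case, and Theorem~\ref{coss} reduces it to the cosemisimple case for finite dimension and characteristic $0$. A positive answer there would show, over an algebraically closed field, that the simple finite-dimensional objects are exactly the simple Hopf algebras and the algebras of finite simple Moufang loops. By Theorem~\ref{example}, such a proof cannot proceed by showing that $\bar H$ is always cocommutative.

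Finally, all our restrictions come from the Moufang identity. They say nothing about Hopf coquasigroups having only the inverse property, such as $k[S^7]\rtimes\Z_2^3$.

\end{document}
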